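\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\wQ}{\widetilde Q}

\title{\Large\textbf{Blowup of solutions to a kinetic model\\ of self-gravitating viscoelastic particles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Every smooth, spherically symmetric solution with negative energy of the gravitational Vlasov--Poisson--Boltzmann system for inelastic hard spheres is shown to blow up in finite time. The collisions may become elastic at small impact speeds, as they do for viscoelastic particles. For such particles, blowup of concentrated solutions is also proved in the absence of gravity.
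\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{gather}
\partial_tf+v\cdot\nabla_xf+F\cdot\nabla_vf=Q(f,f),\qquad f(x,v,0)=f_0(x,v),\label{eq}\\
F(x,t)=-G\int\frac{x-y}{|x-y|^3}\,\rho(y,t)\dd y,\qquad \rho=\int f\dd v,\label{force}
\end{gather}
which models a cloud of grains that attract each other and lose energy when they collide. The unknown $f=f(x,v,t)\ge0$ is the density of grains with position $x\in\R^3$ and velocity $v\in\R^3$, and $G\ge0$ is the gravitational constant. Two grains with velocities $v,w$ and line of centres $n\in\Sp$ collide with the impact speed $z=|(v-w)\cdot n|$ and leave with the velocities
$$
v'=v-\frac{1+e(z)}2\,((v-w)\cdot n)\,n,\qquad w'=v+w-v'.
$$
The hard sphere collision operator is defined by
\begin{equation}
\int Q(f,f)\,\phi\dd v=\frac12\iint\!\!\int_{\Sp}z\,f(v)f(w)\,\big[\phi(v')+\phi(w')-\phi(v)-\phi(w)\big]\dd n\dd w\dd v.\label{Q}
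\end{equation}
The restitution coefficient $e(z)\in[0,1]$ of a real material tends to $1$ as $z\to0$. The standard example is that of {\em viscoelastic} spheres, for which
\begin{equation}
e(z)+a\,z^{1/5}e(z)^{3/5}=1\label{visco}
\end{equation}
with a constant $a>0$, see \cite{BP,CHMR}.

When $G=0$, \eqref{eq} is the Boltzmann equation of granular gases, surveyed in \cite{CHMR,V}. Global spatially inhomogeneous solutions are known in one dimension \cite{BePu}, near the vacuum \cite{A}, and close to homogeneous states in a heated or nearly elastic gas \cite{ALT,T}. Singularities do occur in ideal granular hydrodynamics \cite{R}, and have been explored numerically for a one-dimensional kinetic model \cite{CSWX}. They have recently been constructed for elastic equations with very hard potentials \cite{BCG,JSW}, a class which does not contain hard spheres. Velocity dependent laws such as \eqref{visco} are usually regarded as a safeguard against collapse: they prevent the inelastic collapse of three balls \cite{Go}, and they make clusters transient in simulations \cite{BSSP}.

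When $G>0$ and the collisions are dropped, \eqref{eq}--\eqref{force} is the Vlasov--Poisson system, whose smooth solutions are global whatever their energy \cite{Ba,LP,Pf}. With inelastic collisions, global solutions have been obtained near the vacuum \cite{CH}. On the other hand, heuristic and numerical studies of planetesimal formation predict that a gravitationally bound cloud of pebbles collapses in finite time \cite{WJ}. To our knowledge, the global regularity problem for large data has remained open both for the law \eqref{visco} with $G=0$, and for inelastic hard spheres with $G>0$.

We answer both questions in the negative by a virial argument. The classical one, which yields blowup for the relativistic Vlasov--Poisson system \cite{GS}, is of no use here, since the second derivative of $\iint|x|^2f$ contains the whole kinetic energy. We borrow instead the idea of Biler, Karch and Lauren\c cot \cite{BKL}, who proved blowup for diffusive aggregation equations by testing symmetric solutions against weights modelled on $|x|$. For a spherically symmetric solution of \eqref{eq}--\eqref{force} this weight gives
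\begin{equation}
\frac{{\rm d}^2}{{\rm d}t^2}\iint|x|\,f=\iint\left(\frac{|v_\perp|^2}{|x|}-\frac{Gm}{|x|^2}\right)f,\label{idea}
\end{equation}
where $m$ is the mass inside the sphere through $x$, and $v_\perp$ is the component of $v$ tangent to that sphere. The radial velocity has disappeared. By symmetry $v_\perp$ has zero mean at each point, so the cloud can only be supported by thermal motion, which the collisions dissipate.

This mechanism controls slow particles only, and the multiplier $v\cdot x/|x|$ behind \eqref{idea} has to be truncated. Multipliers of this kind, with velocity weights, go back to Morawetz \cite{Mo} and to Lions and Perthame \cite{LP2}. The truncation creates the main difficulty: the multiplier is no longer conserved in collisions, and for viscoelastic grains the dissipation does not control the effect of the many soft, almost elastic ones. We correct the multiplier so that it becomes an elastic collision invariant up to third order along the line of radial velocities. This gains one power of the relative velocity, which is enough.

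\medskip
\noindent{\bf Notation.} Integrals without limits are taken over $\R^3$, $\jp v=(1+|v|^2)^{1/2}$, and $\cS$ is the Schwartz space on $\R^3\times\R^3$. For $x\ne0$ we put $r=|x|$, $\omega=x/r$, $v_r=v\cdot\omega$ and $v_\perp=v-v_r\omega$. In Sections \ref{sec:mr}--\ref{sec:bu}, the letters $C$ and $c$ stand for positive constants which depend only on the number $e_*$ in (H2) below.

\section{Main results}\label{sec:mr}

Two assumptions on $e:[0,\infty)\to[0,1]$ are made throughout:
\begin{description}
\item[(H1)] $e$ is continuous and $z\mapsto ze(z)$ is nondecreasing;
\item[(H2)] there is $e_*>0$ such that $1-e(z)\ge e_*\min\{z,1\}$ for all $z\ge0$.
\end{description}
The first one is needed only for local existence. The law \eqref{visco} satisfies both. Indeed, in that case $e$ is positive and decreasing, $(ze)^{1/5}=(1-e)/(ae^{2/5})$, and $1-e\ge a\,e(1)^{3/5}z^{1/5}$ for $z\le1$.

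We take initial conditions such that
\begin{equation}
0\le f_0\in\cS,\quad f_0\not\equiv0,\quad f_0(Ox,Ov)=f_0(x,v)\ \mbox{ for all } O\in O(3).\label{data}
\end{equation}
The following local result, proved in Section~\ref{sec:loc}, explains what blowup means.

\begin{prop}\label{pr:loc}
Let $G\ge0$ and let $f_0$ satisfy \eqref{data}. Problem \eqref{eq}--\eqref{force} has a unique maximal nonnegative solution $f\in C^1([0,T^*);\cS)$, and $f(t)$ satisfies \eqref{data} for $t<T^*$. If $T^*<\infty$, then
\begin{equation}
\int_0^{T^*}\sup_{x\in\R^3}\int\jp v\,f(x,v,t)\dd v\dd t=\infty.\label{crit}
\end{equation}
\end{prop}

Thus a finite $T^*$ means that the mass density $\rho$ or the kinetic energy density becomes unbounded. The mass $M=\iint f$ is conserved. The kinetic and the total energy are
$$
K(t)=\frac12\iint|v|^2f\dd v\dd x,\qquad E(t)=K(t)-\frac G2\iint\frac{\rho(x,t)\rho(y,t)}{|x-y|}\dd x\dd y.
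$$
Since
\begin{equation}
|v'|^2+|w'|^2-|v|^2-|w|^2=-\tfrac12(1-e(z)^2)z^2,\label{loss}
\end{equation}
we have
\begin{equation}
\frac{{\rm d}E}{{\rm d}t}=-D(t):=-\int\cD\dd x,\qquad \cD:=\frac18\iint\!\!\int_{\Sp}(1-e(z)^2)z^3f(v)f(w)\dd n\dd w\dd v.\label{energy}
\end{equation}

\begin{thm}\label{th:grav}
Let $G>0$ and let $f_0$ satisfy \eqref{data}. If $E(0)\le0$, then $T^*<\infty$. If $E(0)<0$, then
\begin{equation}
T^*\le C\left(1+\frac1U\right)\left(1+\frac{L^2}M\right)\frac LU,\quad\mbox{where}\quad L=\frac{GM^2}{|E(0)|},\quad U=\sqrt{\frac{|E(0)|}M}.\label{time}
\end{equation}
\end{thm}

No largeness of the mass, the density or the inelasticity is required. Any radial density profile gives a negative energy once the velocities are small enough. Applied at a later time, the theorem shows that a global solution must have $E(t)>0$ for all $t$.

In \eqref{time}, $L/U$ is the free fall time and $L^2/M$ is the Knudsen number of the cloud. For a dilute cloud with $U\ge1$, and with $G$ and $M$ fixed, the bound is proportional to $L^{7/2}$. This agrees with the contraction law $L\sim(T^*-t)^{2/7}$ derived heuristically in \cite{WJ}.

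Without gravity, inertia can take over the role of the attraction. Set
$$
M_1=\iint|x|\,f_0\dd v\dd x,\qquad P=-\iint v_r\,f_0\dd v\dd x,\qquad K_0=K(0).
$$

\begin{thm}\label{th:free}
Let $G=0$ and let $f_0$ satisfy \eqref{data}. If $P>0$ and
\begin{equation}
M_1^2K_0^2\,(P+K_0)\le c\,P^6,\label{small}
\end{equation}
then $T^*\le 2M_1/P$. In particular, the Boltzmann equation for viscoelastic spheres has smooth solutions which blow up in finite time.
\end{thm}

If $f_0$ satisfies \eqref{data} and $P>0$, then \eqref{small} holds for $\lambda f_0$ and for $\lambda^3f_0(\lambda x,v)$ when $\lambda$ is large. The second family shows that blowup occurs for every value of the mass.

Both proofs use spherical symmetry in an essential way and say nothing about elastic collisions. They do not describe the shape or the location of the first singularity.

\section{Virial inequalities}\label{sec:vi}

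In this section $f$ is the solution given by Proposition~\ref{pr:loc}. By Newton's theorem,
\begin{equation}
F=-\frac{Gm}{r^2}\,\omega,\qquad E=\iint\left(\frac{|v|^2}2-\frac{Gm}r\right)f\dd v\dd x,\label{newton}
\end{equation}
where $m=m(r,t)=\int_{|y|<r}\rho(y,t)\dd y\le M$. We begin with two estimates at a fixed point $(x,t)$, $x\neq0$. Let
$$
\Gamma(s)=s^3\min\{s,1\},\qquad s\ge0.
$$
This function is increasing, and $\Gamma(\lambda s)\le\lambda^4\Gamma(s)$ for $\lambda\ge1$.

\begin{lem}\label{le:sym}
We have
$$
\iint\Gamma\big(|v-w|+|v_\perp|\big)f(v)f(w)\dd w\dd v\le C\cD.
$$
In particular, $\rho\int\Gamma(|v_\perp|)f\dd v\le C\cD$.
\end{lem}

\begin{proof}
By (H2), $(1-e(z)^2)z^3\ge e_*\Gamma(z)\ge e_*(z/|v-w|)^4\,\Gamma(|v-w|)$. Integration in $n$ gives
$$
\iint\Gamma(|v-w|)f(v)f(w)\dd w\dd v\le C\cD .
$$
The orthogonal map $w\mapsto\bar w=w-2w_\perp$ fixes $x$, so that $f(\bar w)=f(w)$. The tangential parts of $v-w$ and $v-\bar w$ add up to $2v_\perp$. Hence $\Gamma(|v_\perp|)\le\Gamma(|v-w|)+\Gamma(|v-\bar w|)$, and
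$$
\rho\,\Gamma(|v_\perp|)\le2\int\Gamma(|v-w|)f(w)\dd w.
$$
It remains to use $\Gamma(s_1+s_2)\le16\,(\Gamma(s_1)+\Gamma(s_2))$.
\end{proof}

For a general test function, the integral in \eqref{Q} is of the order of $\iint|v-w|^3f(v)f(w)$, which $\cD$ does not control if $e(0)=1$. The next lemma singles out test functions that behave better.

\begin{lem}\label{le:inv}
Let $\phi\in C^3(\R^3)$ satisfy $|\nabla^2\phi|+|\nabla^3\phi|\le N$. Suppose that $\nabla^2\phi(s\omega)$ is a multiple of the identity matrix for each $s\in\R$. Then
$$
\left|\int Q(f,f)\,\phi\dd v\right|\le CN\cD.
$$
\end{lem}

\begin{proof}
Fix $v,w,n$ and put $\ell=|v-w|+|v_\perp|$. The four velocities $v,w,v',w'$ lie within the distance $2\ell$ of $v_r\omega$. The Taylor polynomial of degree two of $\phi$ at that point has the form $u\mapsto\alpha+\beta\cdot u+\lambda|u|^2/2$ with $|\lambda|\le N$. At each of the four velocities the remainder is at most $CN\min\{\ell^2,\ell^3\}$. The affine part does not contribute to the bracket in \eqref{Q}. Therefore, by \eqref{loss} and $z\le\ell$,
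$$
z\,\big|\phi(v')+\phi(w')-\phi(v)-\phi(w)\big|\le\frac N4(1-e(z)^2)z^3+CN\,\Gamma(\ell).
$$
We conclude by \eqref{energy} and Lemma~\ref{le:sym}.
\end{proof}

We now construct the multiplier. Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function $\eta(\sigma)=2\chi'(\sigma)+2\sigma\chi''(\sigma)$ is supported in $[1,2]$. Given $V_0>0$, define
$$
V=\left(V_0^2+\frac{4GM}r\right)^{1/2},\qquad\sigma=\frac{|v|^2}{V^2},\qquad q=\frac{|v_\perp|^2}{V^2},
$$
and
\begin{equation}
\psi(x,v)=v_r\,\big[\chi(\sigma)+\eta(\sigma)\,q\big].\label{psi}
\end{equation}
Clearly $|\psi|\le C|v|$, and $\psi=v_r$ when $\sigma\le1$. The term with $\eta$ makes Lemma~\ref{le:inv} applicable. The dependence of $V$ on $r$ gives a favourable sign to the derivative of the cutoff along $\cT:=v\cdot\nabla_x+F\cdot\nabla_v$.

\begin{lem}\label{le:weight}
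For $x\ne0$,
\begin{gather}
\left|\int Q(f,f)\,\psi\dd v\right|\le C\,(V_0^{-1}+V_0^{-2})\,\cD,\label{w1}\\
\cT\psi\le-\frac{Gm}{r^2}\,\chi(\sigma)+C\,\frac{|v_\perp|^2}r\,{\bf 1}_{\{\sigma\le2\}}.\label{w2}
\end{gather}
\end{lem}

\begin{proof}
Write $v/V=s\omega+b$ with $b\perp\omega$. Then $\psi=V\,\Xi(s,b)$, where
$$
\Xi(s,b)=s\,\big[\chi(s^2+|b|^2)+\eta(s^2+|b|^2)|b|^2\big]
$$
is a fixed smooth function with compact support. Hence $|\nabla_v^2\psi|\le C/V$ and $|\nabla^3_v\psi|\le C/V^2$. For $h(s)=s\chi(s^2)$ we have
$$
h''(s)=6s\chi'(s^2)+4s^3\chi''(s^2)=2s\,\big[\chi'(s^2)+\eta(s^2)\big],
$$
so that $\Xi=h(s)+\frac12h''(s)|b|^2+O(|b|^4)$. The Hessian of $\Xi$ at $(s,0)$ is thus $h''(s)$ times the identity, and \eqref{w1} follows from Lemma~\ref{le:inv}.

Next, by \eqref{newton}, $\cT r=v_r$, $\cT|v|^2=-2Gmv_r/r^2$ and $\cT(r^2|v_\perp|^2)=0$. We find
$$
\cT v_r=\frac{|v_\perp|^2}r-\frac{Gm}{r^2},\qquad
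\cT\sigma=\frac{2G(2\sigma M-m)}{r^2V^2}\,v_r,\qquad
\cT q=\left(\frac{4GM}{rV^2}-2\right)\frac{q\,v_r}r.
$$
On the support of $\chi'$ we have $\sigma\ge1$, whence $v_r\cT\sigma\ge0$. As $\chi'\le0$,
$$
\cT\big(v_r\chi(\sigma)\big)\le\chi(\sigma)\left(\frac{|v_\perp|^2}r-\frac{Gm}{r^2}\right).
$$
For $\sigma\le2$, the inequality $4GM/r\le V^2$ gives
$$
|v_r|\le CV,\qquad|\cT v_r|\le \frac{CV^2}r,\qquad|\cT\sigma|\le \frac{CV}r,\qquad|\cT q|\le \frac{CqV}r.
$$
Consequently $|\cT(v_r\eta(\sigma)q)|\le CqV^2/r=C|v_\perp|^2/r$ there, and \eqref{w2} follows.
\end{proof}

The quantity we follow in time is the inward momentum of the slow particles,
$$
J(t)=-\iint\psi\,f\dd v\dd x .
$$

\begin{lem}\label{le:vi}
For $0\le t<T^*$,
\begin{equation}
\frac{{\rm d}J}{{\rm d}t}\ge\mathcal A(t)-C\,\mathcal H(t)-C\,(V_0^{-1}+V_0^{-2})\,D(t),\label{vi}
\end{equation}
where
$$
\mathcal A=\iint\frac{Gm}{r^2}\,\chi(\sigma)f\dd v\dd x,\qquad\mathcal H=\iint_{\{\sigma\le2\}}\frac{|v_\perp|^2}r\,f\dd v\dd x.
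$$
\end{lem}

\begin{proof}
Multiply \eqref{eq} by $\psi$ and integrate by parts over $\{r>\delta\}\times\R^3$. The boundary term is $O(\delta^2)$. The formulas in the previous proof give $|\cT\psi|\le C(|v|^2/r+|F|)$, so $f\,\cT\psi$ is integrable. Let $\delta\to0$ and apply Lemma~\ref{le:weight}.
\end{proof}

The centrifugal term $\mathcal H$ is controlled by the dissipation, and the attraction term $\mathcal A$ controls the energies.

\begin{lem}\label{le:H}
For each $R>0$,
\begin{equation}
\mathcal H\le C\left[\big((1+V_0)R+\sqrt{GMR}\,\big)D\right]^{1/2}+\frac2R\min\left\{K,\;M\Big(V_0^2+\frac{4GM}R\Big)\right\}.\label{H}
\end{equation}
\end{lem}

\begin{proof}
Let $p=\int_{\{\sigma\le2\}}|v_\perp|^2f\dd v$. Since $s^4=\max\{s,1\}\,\Gamma(s)$, the Cauchy--Schwarz inequality and Lemma~\ref{le:sym} give
$$
p^2\le\rho\int_{\{\sigma\le2\}}|v_\perp|^4f\dd v\le C(1+V)\,\cD.
$$
Hence
$$
\int_{r<R}\frac pr\dd x\le CD^{1/2}\left(\int_{r<R}\frac{1+V}{r^2}\dd x\right)^{1/2}=C\left(4\pi D\int_0^R(1+V)\dd r\right)^{1/2},
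$$
and $V\le V_0+2\sqrt{GM/r}$ yields the first term in \eqref{H}. For $r\ge R$ we use $1/r\le1/R$, together with either $\int p\dd x\le2K$ or $p\le2V^2\rho$.
\end{proof}

\begin{lem}\label{le:A}
We have
$$
\frac K2-E\le\left(\frac{GM^2}2\,\mathcal A\right)^{1/2}.
$$
\end{lem}

\begin{proof}
By \eqref{newton},
$$
\frac K2-E=\iint\left(\frac{Gm}r-\frac{|v|^2}4\right)f\dd v\dd x.
$$
The integrand is nonpositive for $\sigma\ge1$, because then $|v|^2\ge4GM/r$. Therefore
$$
\frac K2-E\le\iint\frac{Gm}r\,\chi(\sigma)f\dd v\dd x\le\mathcal A^{1/2}\left(G\int m\rho\dd x\right)^{1/2},
$$
and $\int m\rho\dd x=M^2/2$.
\end{proof}

\section{Finite time blowup}\label{sec:bu}

\subsection{The gravitational case $G>0$}

\begin{proof}[Proof of Theorem~\ref{th:grav}]
We have $D(0)>0$, since $f_0$ is continuous and nonzero. If $E(0)=0$, the energy is thus negative at small positive times, and we may shift the origin of time. So it suffices to prove \eqref{time}.

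Put $A=|E(0)|$, so that $GM^2=AL$, $GM=U^2L$ and $A=MU^2$. The function
$$
Z(t)=\frac{K(t)}2-E(t)
$$
satisfies $Z\ge A$ by \eqref{energy}, and Lemma~\ref{le:A} gives $\mathcal A\ge2Z^2/(AL)$.

Choose $V_0=U$, and $R=\lambda L$ with $\lambda\ge1$ in Lemma~\ref{le:H}. Then
$$
\mathcal H\le C\big(\lambda(1+U)LD\big)^{1/2}+\frac{10A}{\lambda L}.
$$
Fix $\lambda$, depending only on $e_*$, so large that the contribution of the last term to \eqref{vi} is at most $A/(2L)$. By Young's inequality, the contribution of the first term is at most $A/(2L)+C(1+U)L^2D/A$. Inequality \eqref{vi} becomes
\begin{equation}
\frac{{\rm d}J}{{\rm d}t}\ge\frac{2Z^2}{AL}-\frac AL-BD\ge\frac{Z^2}{AL}-BD,\qquad
B:=\frac CU\left(1+\frac1U\right)\left(1+\frac{L^2}M\right).\label{J}
\end{equation}
Moreover,
$$
|J|\le C\sqrt{MK}\le C\sqrt{MZ}\le CZ/U,
$$
and we may enlarge the constant in $B$ so that $|J|\le BZ$.

Now consider
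$$
Y(t)=\frac{J(t)+B\,(E(0)-E(t))}{2AB}.
$$
As $0\le E(0)-E(t)\le Z(t)$, we have $|Y|\le Z/A$, and so $1+Y^2\le2Z^2/A^2$. It follows from \eqref{energy} and \eqref{J} that
$$
\frac{{\rm d}Y}{{\rm d}t}\ge\frac{Z^2}{2A^2BL}\ge\frac{1+Y^2}{4BL}\qquad\mbox{on }[0,T^*).
$$
The function $\arctan Y$ takes its values in an interval of length $\pi$ and grows at a rate of at least $1/(4BL)$. Hence $T^*\le4\pi BL$, which is \eqref{time}.
\end{proof}

\subsection{The case $G=0$}

\begin{proof}[Proof of Theorem~\ref{th:free}]
Let $T=2M_1/P$ and suppose that $T^*>T$. By \eqref{energy}, $K\le K_0$ and $\int_0^TD\dd t\le K_0$. Take $V_0\ge1$ and $R>0$. Integrating \eqref{vi}, and using \eqref{H} and the Cauchy--Schwarz inequality in time, we get for $t\le T$
$$
J(t)\ge J(0)-C\left[\frac{K_0}{V_0}+(V_0RTK_0)^{1/2}+\frac{TK_0}R\right].
$$
The moment $I(t)=\iint|x|f\dd v\dd x$ satisfies $I'=\iint v_rf\dd v\dd x$. Since $\psi=v_r$ for $|v|\le V_0$, we have $|v_r-\psi|\le C|v|^2/V_0$, and hence $|I'+J|\le CK_0/V_0$. Recalling that $I'(0)=-P$, we arrive at
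$$
I'(t)\le-P+C_0\left[\frac{K_0}{V_0}+(V_0RTK_0)^{1/2}+\frac{TK_0}R\right],\qquad t\le T,
$$
with $C_0=C_0(e_*)$. Choose
$$
V_0=1+\frac{6C_0K_0}P,\qquad R=\frac{6C_0TK_0}P.
$$
The first and the last term in the bracket then contribute at most $P/6$ each. For the middle one,
$$
C_0^2V_0RTK_0\le C\,\frac{M_1^2K_0^2(P+K_0)}{P^4}\le\frac{P^2}{36},
$$
provided the constant $c$ in \eqref{small} is small enough. Thus $I'\le-P/2$ on $[0,T]$ and $I(T)\le0$. This is impossible, as $f(T)$ is a nonnegative function of mass $M>0$.
\end{proof}

\section{Local solutions}\label{sec:loc}

It remains to prove Proposition~\ref{pr:loc}. We use a Carleman type representation, and the principle that the gain term is small compared with the loss term in spaces with a high polynomial weight. Both are familiar from the elastic theory, see \cite{Ar,CS}. For functions of $v$, let
$$
\|g\|_k=\sup_v\jp v^k|g|,\qquad\mu[h]=\int\jp w|h(w)|\dd w,\qquad\nu[h](v)=2\pi\int|v-w|\,h(w)\dd w.
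$$
In \eqref{Q}, write the first incoming velocity as $u$ and the corresponding outgoing one as $v$, and decompose $u-w$ along $n$ and $n^\perp$. This gives $Q(f,f)=Q^+(f,f)-\nu[f]f$, where
\begin{gather}
Q^+(g,h)(v)=2\int_{\Sp}\int_0^\infty\!\!\int_{n^\perp}z\,g(u)h(w)\dd\xi\dd z\dd n,\label{gain}\\
u=v+\tau n,\quad w=v-\zeta n+\xi,\qquad\tau=\frac{1+e(z)}2\,z,\quad\zeta=\frac{1-e(z)}2\,z.\nonumber
\end{gather}
Both $Q^+$ and $\nu$ commute with translations and with orthogonal maps.

\begin{lem}\label{le:gain}
There are $k_0\ge5$ and a bilinear operator $\wQ$ such that
$$
\wQ(g,h)+\wQ(h,g)=Q^+(g,h)+Q^+(h,g)
$$
and, for all $k\ge k_0$,
\begin{equation}
\jp v^k|\wQ(g,h)(v)|\le\|g\|_k\left(\tfrac14\,\nu[|h|](v)+C_k\,\mu[h]\right).\label{tame}
\end{equation}
\end{lem}

\begin{proof}
Fix $v$ and $k\ge5$. We use two changes of variables. By (H1), $z$ is a $2$-Lipschitz function of $\tau=|u-v|$, and $z\le2\tau$. In polar coordinates centred at $v$ this gives
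\begin{equation}
2z\dd z\dd n\le\frac{8\dd u}{|u-v|}.\label{cv1}
\end{equation}
Secondly, for fixed $z$ and $H\ge0$,
\begin{equation}
\int_{\Sp}\int_{n^\perp}H(w)\dd\xi\dd n=2\pi\int_{|w-v|>\zeta}\frac{H(w)}{|w-v|}\dd w.\label{cv2}
\end{equation}
Indeed, the left-hand side is invariant under rotations of $H$ about $v$, and the identity is immediate for $H$ radial about $v$.

Split the domain of integration in \eqref{gain} into four parts, independent of $k$.

(i) $\jp w<\jp v/4$. Here $v\cdot n=w\cdot n+\zeta\ge-|w|$ and $\tau\ge z/2$, so that
$$
\jp u^2\ge\jp v^2-2|w|^2+z^2/8 .
$$
Also $|v-w|\ge\frac34\jp v$. Bound $|g(u)|$ by $\|g\|_k\jp u^{-k}$, apply \eqref{cv2}, and integrate in $z$. The contribution of this part to $\jp v^k|Q^+(g,h)|$ is at most $\|g\|_k\int\mathcal K(w)|h(w)|\dd w$, where
$$
\mathcal K(b)=\frac Ck\,|v-b|\left(1-\frac{2|b|}{\jp v}\right)^{-k}{\bf 1}_{\{\jp b<\jp v/4\}}
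$$
and $C$ is absolute. Considering separately $|b|\le\jp v/k$ and $|b|>\jp v/k$, we see that
$$
\mathcal K(b)\le \frac Ck\,|v-b|+C_k\jp b .
$$

(ii) $\jp u<\jp v/4\le\jp w$. Now $|w\cdot n|\ge\tau-|u|\ge|v|-2|u|$, whence
$$
\int_{n^\perp}\jp w^{-k}\dd\xi\le\frac{2\pi}{k-2}\,\big(\jp v-2|u|\big)^{2-k}.
$$
By \eqref{cv1}, the contribution is at most $\|h\|_k\int\mathcal K(u)|g(u)|\dd u$.

(iii) $\jp u,\jp w\ge\jp v/4$ and $z<|\xi|$. Then $z<|w-v|\le5\jp w$, and \eqref{cv2} bounds the contribution by $C_k\|g\|_k\,\mu[h]$.

(iv) $\jp u,\jp w\ge\jp v/4$ and $|\xi|\le z$. The variable $\xi$ ranges over a set of area at most $4\pi|u-v|^2$, and $|u-v|\le5\jp u$. By \eqref{cv1}, the contribution is at most $C_k\|h\|_k\,\mu[g]$.

Let $Q_1$ be the integral over (i) and (iii), and $Q_2$ the integral over (ii) and (iv). The operator $\wQ(g,h)=Q_1(g,h)+Q_2(h,g)$ has the required properties when $k_0$ is large.
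\end{proof}

For functions of $(x,v)$ put $\|g\|_{j,k}=\sup_{x,v}\jp x^j\jp v^k|g|$, where $j\ge0$ and $k\ge k_0$ are integers. Since $\nu[|h|]\le C\jp v\,\mu[h]$, Lemma~\ref{le:gain} implies
\begin{equation}
\|\wQ(g,h)\|_{j,k}+\|g\,\nu[h]\|_{j,k}\le C_k\,\|g\|_{j,k+1}\|h\|_{0,k_0}.\label{crude}
\end{equation}
In particular, $Q^+$ maps $\cS\times\cS$ continuously into $\cS$. The loss of one weight in \eqref{crude} is avoided in the following linear estimate.

\begin{lem}\label{le:lin}
Let $g\in C^1([0,T];\cS)$ and $\tilde g,h\in C([0,T];\cS)$ with $h\ge0$. Let $F$ be continuous, bounded, and Lipschitz in $x$. If
$$
\partial_tg+v\cdot\nabla_xg+F\cdot\nabla_vg+\nu[h]\,g=\wQ(\tilde g,h)+S,
$$
then
\begin{multline}
\|g(t)\|_{j,k}\le\|g(0)\|_{j,k}+\frac14\sup_{s\le t}\|\tilde g(s)\|_{j,k}\\
+C_k\int_0^t\Big(\sup_x\mu[h]\,\|\tilde g\|_{j,k}+\|F\|_\infty\|g\|_{j,k}+j\|g\|_{j-1,k+1}+\|S\|_{j,k}\Big)\dd s.\label{lin}
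\end{multline}
\end{lem}

\begin{proof}
The weight $W=\jp x^j\jp v^k$ satisfies $|\cT W|\le j\jp x^{j-1}\jp v^{k+1}+k|F|W$. Apply the Duhamel formula to $Wg$ along a characteristic, use \eqref{tame} at each $x$, and note that
$$
\int_0^t\nu(s)\exp\Big(-\int_s^t\nu\Big)\dd s\le1
$$
for the nonnegative function $\nu=\nu[h]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:loc}]
From now on constants may depend on $G$. Write
$$
[g]_t=\sum_{j=0}^2\ \sup_{s\le t}\|g(s)\|_{j,k_0+2-j}.
$$
The function $\int|x-y|^{-2}\jp y^{-2}\dd y$ is bounded. So the field $F[g]$ generated by $g$ through \eqref{force} satisfies
\begin{equation}
\|F[g](t)\|_\infty+\sup_x\mu[g(t)]\le C[g]_t.\label{Fb}
\end{equation}
Let $f^0(t)=f_0$, and define $f^{i+1}$ by
$$
\partial_tf^{i+1}+v\cdot\nabla_xf^{i+1}+F[f^i]\cdot\nabla_vf^{i+1}+\nu[f^i]f^{i+1}=Q^+(f^i,f^i),\qquad f^{i+1}(0)=f_0.
$$
By the method of characteristics, the iterates are nonnegative, spherically symmetric, and belong to $C^1([0,\infty);\cS)$. Since $Q^+(f^i,f^i)=\wQ(f^i,f^i)$, \eqref{lin} and \eqref{Fb} give
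$$
[f^{i+1}]_T\le[f_0]_0+\tfrac14[f^i]_T+CT\Big([f^i]_T^2+(1+[f^i]_T)[f^{i+1}]_T\Big).
$$
By induction, $[f^i]_T\le2[f_0]_0$ for all $i$ if $T=c/(1+[f_0]_0)$.

We claim that all the norms $\|\partial^\alpha f^i\|_{j,k}$, where $\partial^\alpha$ is a derivative in $(x,v)$, are bounded on $[0,T]$ uniformly in $i$. We use induction on $l=|\alpha|$ and, for fixed $l$, on $j$, the claim being made for all $k\ge k_0$. By the Leibniz rule, Lemma~\ref{le:lin} applies to $g=\partial^\alpha f^{i+1}$, $\tilde g=\partial^\alpha f^i$ and $h=f^i$. For $l=0$ we have $S=0$. For $l\ge1$, the source $S$ consists of
\begin{itemize}
\item the terms $\wQ(f^i,\partial^\alpha f^i)$ and $-f^{i+1}\nu[\partial^\alpha f^i]$;
\item collision terms containing only derivatives of order less than $l$;
\item the commutator of $\partial^\alpha$ with $v\cdot\nabla_x+F[f^i]\cdot\nabla_v$, applied to $f^{i+1}$.
\end{itemize}
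The first two groups are estimated by \eqref{crude}. For the third one we use
$$
\|\nabla F\|_\infty\le C\|\rho\|_\infty,\qquad\|\partial^\beta F\|_\infty\le C_\beta\big(\|\partial^\beta\rho\|_\infty+\|\rho\|_{L^1}\big).
$$
The first of these follows from \eqref{newton}, and is used for the terms containing $\nabla F$. The second is obtained by splitting the kernel in \eqref{force} into a compactly supported part and a smooth part. Thus $\|S\|_{j,k}$ is bounded by an affine function of the $(j,k)$-norms of the derivatives of order $l$ of $f^i$ and $f^{i+1}$, with coefficients already under control. Consequently
$$
X_N(t)=\max_{i\le N}\sum_{|\alpha|=l}\ \sup_{s\le t}\|\partial^\alpha f^i(s)\|_{j,k}
$$
satisfies $X_N(t)\le C+\frac14X_N(t)+C\int_0^tX_N\dd s$ with $C$ independent of $N$. The Gronwall lemma proves the claim.

The differences $g^{i+1}=f^{i+1}-f^i$, $i\ge1$, satisfy the equation of Lemma~\ref{le:lin} with $\tilde g=g^i$, $h=f^i$, $F=F[f^i]$ and
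$$
S=\wQ(f^{i-1},g^i)-f^i\,\nu[g^i]-F[g^i]\cdot\nabla_vf^i .
$$
By \eqref{crude} and \eqref{Fb}, $[S]_t\le C[g^i]_t$, so that
$$
[g^{i+1}]_t\le\tfrac14[g^i]_t+C\int_0^t\big([g^i]_s+[g^{i+1}]_s\big)\dd s.
$$
For large $\lambda$, the numbers $\sup_{t\le T}{\rm e}^{-\lambda t}[g^i]_t$ therefore decay geometrically. By interpolation with the uniform bounds, $f^i$ converges in $C([0,T];\cS)$ to a nonnegative, spherically symmetric solution, which is $C^1$ in time by the equation. The last estimate does not use symmetry. Applied to the difference of two nonnegative solutions, it gives uniqueness. Hence there is a maximal solution, and it is nonzero at each time because the mass is conserved.

Finally, suppose that $T^*<\infty$ and that the integral in \eqref{crit} is finite. By \eqref{newton},
$$
\|F\|_\infty\le CM^{1/3}\|\rho\|_\infty^{2/3},
$$
so both $\|F\|_\infty$ and $\sup_x\mu[f]$ are integrable on $(0,T^*)$. Use \eqref{lin} with $g=\tilde g=h=f$ and $S=0$, successively for $j=0,1,2$. The Gronwall lemma shows that $[f]_t$ is bounded on $[0,T^*)$. The solution can then be restarted from any $t<T^*$ for a time independent of $t$, which contradicts the maximality of $T^*$.
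\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{A} R.~J. Alonso, Existence of global solutions to the Cauchy problem for the inelastic Boltzmann equation with near-vacuum data, Indiana Univ. Math. J. 58 (2009), 999--1022.
\bibitem{ALT} R.~J. Alonso, B. Lods, I. Tristani, Fluid dynamic limit of Boltzmann equation for granular hard-spheres in a nearly elastic regime, arXiv:2008.05173.
\bibitem{Ar} L. Arkeryd, $L^\infty$ estimates for the space-homogeneous Boltzmann equation, J. Stat. Phys. 31 (1983), 347--361.
\bibitem{Ba} J. Batt, Global symmetric solutions of the initial value problem of stellar dynamics, J. Differential Equations 25 (1977), 342--364.
\bibitem{BCG} J. Bedrossian, J. Chen, M.~P. Gualdani, S. Ji, V. Vicol, J. Yang, Finite time singularities in the Landau equation with very hard potentials, arXiv:2602.05981.
\bibitem{BePu} D. Benedetto, M. Pulvirenti, On the one-dimensional Boltzmann equation for granular flows, M2AN Math. Model. Numer. Anal. 35 (2001), 899--905.
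\bibitem{BKL} P. Biler, G. Karch, Ph. Lauren\c cot, Blowup of solutions to a diffusive aggregation model, arXiv:0903.2915.
\bibitem{BP} N.~V. Brilliantov, T. P\"oschel, Kinetic Theory of Granular Gases, Oxford University Press, 2004.
\bibitem{BSSP} N. Brilliantov, C. Salue\~na, T. Schwager, T. P\"oschel, Transient structures in a granular gas, Phys. Rev. Lett. 93 (2004), 134301.
\bibitem{CS} S. Cameron, S. Snelson, Velocity decay estimates for Boltzmann equation with hard potentials, Nonlinearity 33 (2020), 2941--2958.
\bibitem{CHMR} J.~A. Carrillo, J. Hu, Z. Ma, T. Rey, Recent development in kinetic theory of granular materials: analysis and numerical methods, arXiv:2001.11206.
\bibitem{CSWX} J.~A. Carrillo, R. Shu, L. Wang, W. Xu, To blow-up or not to blow-up for a granular kinetic equation, arXiv:2403.12735.
\bibitem{CH} S.-H. Choi, S.-Y. Ha, Global existence of classical solutions to the inelastic Vlasov--Poisson--Boltzmann system, J. Stat. Phys. 156 (2014), 948--974.
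\bibitem{GS} R.~T. Glassey, J. Schaeffer, On symmetric solutions of the relativistic Vlasov--Poisson system, Comm. Math. Phys. 101 (1985), 459--473.
\bibitem{Go} D. Goldman, M.~D. Shattuck, C. Bizon, W.~D. McCormick, J.~B. Swift, H.~L. Swinney, Absence of inelastic collapse in a realistic three ball model, Phys. Rev. E 57 (1998), 4831--4833.
\bibitem{JSW} N. Jiang, F. Shao, D. Wei, Z. Zhang, K. Zhou, On blow-up for the cut-off Boltzmann equation with very hard potentials, arXiv:2611.02970.
\bibitem{LP} P.-L. Lions, B. Perthame, Propagation of moments and regularity for the 3-dimensional Vlasov--Poisson system, Invent. Math. 105 (1991), 415--430.
\bibitem{LP2} P.-L. Lions, B. Perthame, Lemmes de moments, de moyenne et de dispersion, C. R. Acad. Sci. Paris S\'er. I 314 (1992), 801--806.
\bibitem{Mo} C.~S. Morawetz, Time decay for the nonlinear Klein--Gordon equation, Proc. Roy. Soc. London A 306 (1968), 291--296.
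\bibitem{Pf} K. Pfaffelmoser, Global classical solutions of the Vlasov--Poisson system in three dimensions for general initial data, J. Differential Equations 95 (1992), 281--303.
\bibitem{R} O. Rozanova, Formation of singularities in solutions to ideal hydrodynamics of freely cooling inelastic gases, arXiv:1107.0365.
\bibitem{T} I. Tristani, Boltzmann equation for granular media with thermal force in a weakly inhomogeneous setting, J. Funct. Anal. 270 (2016), 1922--1970.
\bibitem{V} C. Villani, Mathematics of granular materials, J. Stat. Phys. 124 (2006), 781--822.
\bibitem{WJ} K. Wahlberg Jansson, A. Johansen, Formation of pebble-pile planetesimals, Astron. Astrophys. 570 (2014), A47.
\end{thebibliography}

\end{document}
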